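\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Determinant Bound\\ for MIMO Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belfiore and Oggier studied an eavesdropper who tries to decode a lattice coset code over a Rayleigh fading MIMO channel. They bounded her probability of success by a sum of inverse determinants, which gives a code design criterion. We give a short, self-contained proof of their bound, with the same constant and at every signal-to-noise ratio. Fourier analysis and integration over positive definite matrices are replaced by the Cauchy--Schwarz inequality, a linear substitution and Gram--Schmidt orthogonalization. Block and fast fading channels require no further integration. For the Alamouti code, the same argument corrects an exponent.
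\end{abstract}

\section{Introduction}

In Wyner's wiretap model \cite{Wyner}, Alice wants Bob to recover a message which stays hidden from a second listener, Eve. A lattice coset code for this purpose is a pair of lattices $\Lambda_e\subset\Lambda_b$. The message is a coset of $\Lambda_e$ in $\Lambda_b$, and Alice sends a random point of that coset. Eve's chance of finding the coset was estimated for Gaussian channels in \cite{gain,OSB}, and for single antenna fading channels in \cite{icc}.

Belfiore and Oggier \cite{BO} treated MIMO channels. With $n_t$ antennas for Alice, $n_e\geq n_t$ antennas for Eve, coherence time $T$ and signal-to-noise ratio $\gamma_e$, their main result bounds Eve's average probability of success by
\[
\bar P_{c,e}\leq C_{\mathrm{MIMO}}\,\gamma_e^{n_tT}\sum_{X\in\Lambda_e}\det(\Id_{n_t}+\gamma_eXX^*)^{-n_e-T},
\]
where $C_{\mathrm{MIMO}}$ is explicit. The resulting design criterion is
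\[
\min_{\Lambda_e}\sum_{X\in\Lambda_e\setminus\{0\}}\frac{1}{\det(XX^*)^{n_e+T}}.
\]
Their proof imports three results. The first says that a periodized Gaussian is largest at the origin \cite{LLBS}, and comes from Poisson summation. The second is the complex Wishart integration formula \cite{Srivastava}, which moves the average over the fading to the cone of positive definite matrices. The third evaluates the gamma integral of that cone \cite{Goodman1}. Later work \cite{BKKH,Damir} expresses the bound as an average flatness factor, for real lattices and general fading, but refers to \cite{BO} for its value on the MIMO channel. We know of no other derivation.

The proof given here uses none of these three results. It has two steps.
\begin{enumerate}
\item We keep the lattices fixed and let the fading act on the noise. Splitting this noise into two independent halves, we bound Eve's probability by one application of Cauchy--Schwarz.
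\item We average over the channel matrix $H$ by substituting $H(\Id_{n_t}+\gamma_eXX^*)^{1/2}$ for $H$. This produces the determinant and its exponent, hence the criterion, without evaluating any integral. The constant is a product of scalar moments.
\end{enumerate}
The theorem is that of \cite{BO}, and the devices we use are classical. Our contribution is the shorter route. The first step adapts the usual proof that a heat kernel on a group is largest on the diagonal; Regev and Stephens-Davidowitz \cite{RSD} make a related use of Cauchy--Schwarz for lattice Gaussians. Rescaling by a matrix square root is standard in multivariate statistics \cite{Muirhead}, and the Gram--Schmidt factorization of a Gaussian determinant goes back to Bartlett \cite{Bartlett} (see \cite{Goodman2} for the complex case). What we need of these ideas is proved below.

Section \ref{sec:gauss} handles Gaussian noise of arbitrary covariance, and Section \ref{sec:mimo} completes the proof. Block and fast fading follow in Section \ref{sec:bf}. Section \ref{sec:alamouti} applies the method to the Alamouti code.

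\section{Gaussian channels}
\label{sec:gauss}

Let $\Lambda_e\subset\Lambda_b$ be lattices of rank $d$ in $\RR^d$, and let $\vol(\Lambda_b)$ be the Lebesgue measure of a fundamental cell of $\Lambda_b$. Alice sends $\xv\in\Lambda_b$, and Eve observes
\[
\xv+\vv,
\]
where $\vv$ is a centered Gaussian vector with any nonsingular covariance. Eve picks a point $\hat\xv\in\Lambda_b$ closest to her observation, for the norm of any fixed inner product on $\RR^d$. She succeeds if $\hat\xv-\xv\in\Lambda_e$.

Throughout the paper, summands and integrands are nonnegative, so that sums and integrals may be exchanged freely.

\begin{lem}\label{lem:gauss}
If $g$ is the density of $\vv$, then Eve's probability of success satisfies
\[
P_{c,e}\leq\vol(\Lambda_b)\sum_{\tv\in\Lambda_e}g(\tv).
\]
\end{lem}
\begin{IEEEproof}
The noise is distributed as the difference of two independent centered Gaussian vectors with half its covariance. If $f$ is their density, then $g(\uv)=\int_{\RR^d} f(\yv+\uv)f(\yv)\,d\yv$ for every $\uv$. Put $p(\yv)=\sum_{\tv\in\Lambda_e}f(\yv+\tv)$, a $\Lambda_e$-periodic function. Cutting $\RR^d$ into the translates of a fundamental cell $\Pc$ of $\Lambda_e$, we get
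\[
\sum_{\tv\in\Lambda_e}g(\uv+\tv)=\int_{\RR^d}p(\yv+\uv)f(\yv)\,d\yv=\int_{\Pc}p(\yv+\uv)p(\yv)\,d\yv.
\]
By periodicity, the last two factors have the same norm in $L^2(\Pc)$. By Cauchy--Schwarz, the integral is thus at most $\int_{\Pc}p(\yv)^2\,d\yv$, which is its value at $\uv=0$.

Let $\Vc$ be the closed Voronoi cell of $\Lambda_b$ for Eve's norm. Its translates by $\Lambda_b$ tile $\RR^d$, so it has measure $\vol(\Lambda_b)$, whichever norm she uses. If $\hat\xv=\xv+\tv$, then $\vv\in\Vc+\tv$. Hence
\[
P_{c,e}\leq\int_{\Vc}\sum_{\tv\in\Lambda_e}g(\uv+\tv)\,d\uv\leq\vol(\Lambda_b)\sum_{\tv\in\Lambda_e}g(\tv).
\]
\end{IEEEproof}

\section{The MIMO case}
\label{sec:mimo}

Let $n_e\geq n_t\geq1$ and $T\geq1$, and let $\Lambda_e\subset\Lambda_b$ be lattices of rank $2n_tT$ in $\CC^{n_t\times T}\simeq\RR^{2n_tT}$. This includes the $\ZZ[i]$-lattices of \cite[Sec.~III]{BO}, for which a generator matrix $M_b$ gives $\vol(\Lambda_b)=\det(M_bM_b^*)$. We write $\|A\|^2=\Tr(AA^*)$.

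When Alice sends $X\in\Lambda_b$, Eve receives $H_eX+V_e$. The matrices $H_e\in\CC^{n_e\times n_t}$ and $V_e\in\CC^{n_e\times T}$ are independent of $X$ and of each other. Their entries are independent circularly symmetric Gaussians, of variance $\sigma_{H_e}^2$ and $\sigma_e^2$ per real dimension respectively. Set $\gamma_e=\sigma_{H_e}^2/\sigma_e^2$. After division by $\sqrt2\,\sigma_e$, her observation is
\begin{equation}\label{eq:channel}
Z=\sqrt{\gamma_e}\,HX+V,
\end{equation}
where the entries of $H$ and $V$ are \emph{standard}, that is, of density $\pi^{-1}e^{-|z|^2}$. As in \cite{BO}, Eve knows $H$ and minimizes $\|Z-\sqrt{\gamma_e}H\hat X\|$ over all $\hat X\in\Lambda_b$. We denote by $P_{c,e,H}$ the probability that $\hat X-X\in\Lambda_e$ given $H$, and by $\bar P_{c,e}$ its mean.

Fix $H$ of rank $n_t$, which is almost surely its rank, and let $N=\gamma_e^{-1/2}(H^*H)^{-1}H^*V$. The columns of $\sqrt{\gamma_e}HN$ are the orthogonal projections of those of $V$ on the range of $H$. By Pythagoras,
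\[
\|Z-\sqrt{\gamma_e}H\hat X\|^2=\gamma_e\|H(X+N-\hat X)\|^2+\|V-\sqrt{\gamma_e}HN\|^2.
\]
The last term does not involve $\hat X$, so Eve picks a point of $\Lambda_b$ closest to $X+N$ for the norm $U\mapsto\|HU\|$. The $T$ columns of $N$ are independent circularly symmetric Gaussian vectors of covariance $(\gamma_eH^*H)^{-1}$. Thus $N$ has density
\begin{equation}\label{eq:density}
g_H(U)=\left(\frac{\gamma_e}{\pi}\right)^{n_tT}\det(H^*H)^Te^{-\gamma_e\|HU\|^2},
\end{equation}
and Lemma \ref{lem:gauss} gives
\begin{equation}\label{eq:conditional}
P_{c,e,H}\leq\vol(\Lambda_b)\left(\frac{\gamma_e}{\pi}\right)^{n_tT}\sum_{X\in\Lambda_e}\det(H^*H)^Te^{-\gamma_e\|HX\|^2}.
\end{equation}
It remains to average one term of this sum.

\begin{lem}\label{lem:average}
For every $X\in\CC^{n_t\times T}$,
\[
\EE\left[\det(H^*H)^Te^{-\gamma_e\|HX\|^2}\right]
=\det(\Id_{n_t}+\gamma_eXX^*)^{-n_e-T}\prod_{k=1}^{n_t}\frac{(n_e-k+T)!}{(n_e-k)!}.
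\]
\end{lem}
\begin{IEEEproof}
Put $A=\Id_{n_t}+\gamma_eXX^*$ and $G=HA^{1/2}$. Then
\[
\|G\|^2=\|H\|^2+\gamma_e\|HX\|^2,\quad \det(G^*G)=\det(A)\det(H^*H),\quad dG=\det(A)^{n_e}\,dH,
\]
the last because $A^{1/2}$ acts on each of the $n_e$ complex rows with real Jacobian $\det(A)$. Since $H$ has density $\pi^{-n_en_t}e^{-\|H\|^2}$, the expectation in the statement equals
\[
\det(A)^{-n_e-T}\int\det(G^*G)^T\,\frac{e^{-\|G\|^2}}{\pi^{n_en_t}}\,dG=\det(A)^{-n_e-T}\,\EE\left[\det(H^*H)^T\right].
\]

By Gram--Schmidt, $\det(H^*H)=d_1\cdots d_{n_t}$, where $d_k$ is the squared distance from the $k$th column of $H$ to the span of the earlier columns. Fix those earlier columns. In an orthonormal basis of their orthogonal complement, the $k$th column has $n_e-k+1$ independent standard coordinates. So $d_k$ is a sum of $n_e-k+1$ independent exponential variables of mean $1$, and its $T$th moment is
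\[
\int_0^\infty s^T\,\frac{s^{n_e-k}e^{-s}}{(n_e-k)!}\,ds=\frac{(n_e-k+T)!}{(n_e-k)!}.
\]
This value does not depend on the earlier columns, so the moments multiply.
\end{IEEEproof}

Taking expectations in (\ref{eq:conditional}) and applying Lemma \ref{lem:average} to each term proves the main result.

\begin{thm}[Belfiore and Oggier]\label{thm:main}
For $n_e\geq n_t$, lattices $\Lambda_e\subset\Lambda_b$ of rank $2n_tT$ in $\CC^{n_t\times T}$, and every $\gamma_e>0$,
\begin{equation}\label{eq:main}
\boxed{\bar P_{c,e}\leq C_{\mathrm{MIMO}}\,\gamma_e^{n_tT}\sum_{X\in\Lambda_e}\det(\Id_{n_t}+\gamma_eXX^*)^{-n_e-T}}
\end{equation}
with
\[
C_{\mathrm{MIMO}}=\frac{\vol(\Lambda_b)}{\pi^{n_tT}}\prod_{k=1}^{n_t}\frac{(n_e-k+T)!}{(n_e-k)!}.
\]
\end{thm}

The constant is exactly that of \cite{BO}. There the product is written $\Gamma_{n_t}(n_e+T)/\Gamma_{n_t}(n_e)$, with $\Gamma_n(a)=\pi^{n(n-1)/2}\prod_{k=1}^n\Gamma(a-k+1)$.

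Suppose now that every nonzero $X\in\Lambda_e$ has rank $n_t$. Comparing eigenvalues shows that $\det(\Id_{n_t}+\gamma_eXX^*)\geq\gamma_e^{n_t}\det(XX^*)$. Setting the term $X=0$ apart, we obtain for every $\gamma_e>0$
\begin{equation}\label{eq:loose}
\bar P_{c,e}\leq C_{\mathrm{MIMO}}\Bigg[\gamma_e^{n_tT}+\gamma_e^{-n_en_t}\sum_{X\in\Lambda_e\setminus\{0\}}\det(XX^*)^{-n_e-T}\Bigg].
\end{equation}
Only the last sum depends on $\Lambda_e$, so minimizing this bound is the criterion
\[
\boxed{\min_{\Lambda_e}\sum_{X\in\Lambda_e\setminus\{0\}}\frac{1}{\det(XX^*)^{n_e+T}}}.
\]

\begin{remark}
The right side of (\ref{eq:main}) is $\vol(\Lambda_b)\sum_{X\in\Lambda_e}\bar g(X)$, where $\bar g=\EE[g_H]$ is the density of the zero-forcing noise $N$. This is the complex form of the matrix variate $t$ density \cite{Dickey}.
\end{remark}

\begin{remark}
As in the derivation of \cite{BO}, Eve decodes in the infinite lattice. The series in (\ref{eq:loose}) may then diverge, but the one in (\ref{eq:main}) never does. Indeed, $(X+U)(X+U)^*\preceq2XX^*+2UU^*$. Hence there is a constant $K$ such that $\bar g(X)\leq K\bar g(X+U)$ for all $X$ and all $U$ in a bounded fundamental cell of $\Lambda_e$. Integrating over $U$ and summing over $X$ gives $\vol(\Lambda_e)\sum_{X\in\Lambda_e}\bar g(X)\leq K$.
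\end{remark}

\section{Block and Fast Fading Channels}
\label{sec:bf}

Block fading is the channel (\ref{eq:channel}) with $n_t=n_e=n$ and $H=\diag(h_1,\ldots,h_n)$, where the $h_i$ are independent and standard. Inequality (\ref{eq:conditional}) holds for any fixed $H$ of rank $n_t$, so it still applies. If $\xv_i$ is the $i$th row of $X$, its general term is
\[
\prod_{i=1}^n|h_i|^{2T}e^{-\gamma_e\|h_i\xv_i\|^2}.
\]
The factors are independent, and the mean of each is given by Lemma \ref{lem:average} with $n_t=n_e=1$. Therefore
\[
\boxed{\bar P_{c,e}\leq\frac{(T!)^n\vol(\Lambda_b)}{\pi^{nT}}\,\gamma_e^{nT}\sum_{X\in\Lambda_e}\prod_{i=1}^n\left(1+\gamma_e\|\xv_i\|^2\right)^{-1-T}}.
\]
Fast fading is the case $T=1$:
\[
\boxed{\bar P_{c,e}\leq\frac{\vol(\Lambda_b)}{\pi^{n}}\,\gamma_e^{n}\sum_{\xv\in\Lambda_e}\prod_{i=1}^n\left(1+\gamma_e|x_i|^2\right)^{-2}}.
\]
If no nonzero point of $\Lambda_e$ has a zero row, we may replace $1+\gamma_e\|\xv_i\|^2$ by $\gamma_e\|\xv_i\|^2$ in the terms $X\neq0$. This gives the two remaining criteria of \cite{BO},
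\[
\min_{\Lambda_e}\sum_{X\in\Lambda_e\setminus\{0\}}\prod_{i=1}^n\|\xv_i\|^{-2(1+T)}
\qquad\text{and}\qquad
\min_{\Lambda_e}\sum_{\xv\in\Lambda_e\setminus\{0\}}\prod_{i=1}^n|x_i|^{-4}.
\]

\section{A MIMO example: The Alamouti Code}
\label{sec:alamouti}

Let $\Lambda_e\subset\Lambda_b$ be lattices of rank $4$ in $\CC^2$. The Alamouti code \cite{Alamouti} sends $\xv=(x_1,x_2)\in\Lambda_b$ as
\[
X=\begin{bmatrix}x_1&x_2\\-x_2^*&x_1^*\end{bmatrix},\qquad XX^*=\|\xv\|^2\,\Id_2.
\]
These matrices span only four of the eight real dimensions of $\CC^{2\times2}$. Theorem \ref{thm:main} does not cover them, but the two lemmas do.

Since $\|HX\|=\|H\|\,\|\xv\|$, the $\RR$-linear map $\xv\mapsto\sqrt{\gamma_e}HX$ multiplies all lengths by $\sqrt{\gamma_e}\|H\|$. Projecting $V$ on its image, we see that Eve applies closest point decoding to $\xv$ plus a Gaussian noise of density
\[
\left(\frac{\gamma_e}{\pi}\right)^2\|H\|^4e^{-\gamma_e\|H\|^2\|\uv\|^2},\qquad\uv\in\CC^2.
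\]
If we read $H$ as a single column and $\uv$ as a row, this is (\ref{eq:density}) for one transmit antenna, $2n_e$ receive antennas and $T=2$. Lemmas \ref{lem:gauss} and \ref{lem:average} then give
\[
\boxed{\bar P_{c,e}\leq\frac{2n_e(2n_e+1)\vol(\Lambda_b)}{\pi^2}\,\gamma_e^2\sum_{\xv\in\Lambda_e}\left(1+\gamma_e\|\xv\|^2\right)^{-2n_e-2}}.
\]
The corresponding criterion is to minimize the Epstein zeta function $\zeta_{\Lambda_e}(s)=\sum_{\xv\in\Lambda_e\setminus\{0\}}\|\xv\|^{-2s}$ at $s=2n_e+2$.

In \cite[Sec.~V]{BO}, Alamouti codewords are inserted directly into (\ref{eq:main}), which leads to $s=2n_e+4$. However, the rank hypothesis cannot be dropped in this way. The right side of (\ref{eq:main}) would be a constant times $\gamma_e^4\sum_{\xv\in\Lambda_e}(1+\gamma_e\|\xv\|^2)^{-2n_e-4}$. Comparison with an integral over $\RR^4$ shows that this is $O(\gamma_e^2)$ as $\gamma_e\to0$. In that limit the noise becomes uniform modulo $\Lambda_e$, so $\bar P_{c,e}$ tends to $1/|\Lambda_b/\Lambda_e|$, which is positive.

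\section{Conclusion}

The determinant bound of Belfiore and Oggier follows from two elementary facts. A periodized Gaussian is an autocorrelation, so it is largest at the origin. Weighting a Rayleigh matrix by $e^{-\gamma_e\|HX\|^2}$ amounts to a linear change of variables. The exponent $n_e+T$ can be read off that change of variables: $n_e$ comes from its Jacobian, and $T$ from the normalization of the noise density. The same two facts settle block fading, fast fading and the Alamouti code.

\end{document}
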